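\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Time-optimal pump for counter-circulations in a spinor Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a fixed quadrupole field and uniform bias fields can pump counter-circulations into a spinor Bose-Einstein condensate, when the atoms barely move during the pumping. Giving every Zeeman state $m$ the winding $-2qm$ takes at least the time $q(\pi-\eta)/\Omega$, whatever the bias. Here $\Omega$ is the Larmor frequency of the quadrupole field at the inner edge of the cloud, and $\eta$ is the tolerated error angle. This limit exceeds the torque estimate by a factor $\pi/2$, and it is sharp. On a narrow ring it is reached by a train of $\pi$ pulses. For an annulus of any width, we construct a bias sequence that reaches it as $q\to\infty$, with a uniformly small error and no radial phase. The results hold for any spin and for entangled many-atom states.
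\end{abstract}

\maketitle

A condensate whose spin components circulate in opposite directions is a closed interferometer, with two arms that occupy the same region of space. Its response to rotation grows with the winding number and can be enhanced by entanglement among the atoms \cite{Halkyard2010,Helm2018}. Large windings are fragile, however. Multiply quantized vortices split \cite{Kuopanportti2010}, and superpositions of Zeeman states dephase in stray fields. The time spent in preparing such states is therefore a basic figure of merit.

Circulation can be transferred from light \cite{Kapale2005}, or imprinted by adiabatically reversing the bias of a quadrupole magnetic field \cite{Isoshima2000,Leanhardt2002}. Repeating the reversal gives a vortex pump \cite{Mottonen2007,Xu2008}. Xu, Zhang, L\"u, and You \cite{Xu2010} showed that the pump can run with the quadrupole held fixed, and that it turns spin superpositions into counter-circulations. Their simulated cycle lasts 60 ms. Later work adapted that cycle to radial magnetic confinement \cite{Kuopanportti2013} and used adiabatic counterflow for interferometry \cite{Helm2018}. The fastest pump we know of is the counter-diabatic one of Ollikainen {\it et al.} \cite{Ollikainen2017}. It needs 1.79 ms per cycle, and in simulations of 20 cycles it delivers $23\hbar$ of the ideal $40\hbar$ per atom. Its correcting field is exact at one radius only. These studies leave open how fast a pump can be, and whether speed is compatible with accuracy across a wide cloud.

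In this Letter we answer both questions for magnetic imprinting. We prove a lower bound on the duration of every pump, adiabatic or not. We then show that the fixed quadrupole and uniform biases of Ref.~\cite{Xu2010} suffice to reach it, exactly on a narrow ring and asymptotically on an annulus of any width. The pump we construct is accurate as an operator. In particular it leaves no radius-dependent dynamical phase, which in an adiabatic cycle has opposite signs for the two counter-circulating components. All results are analytical.

We first set up the problem and explain the mechanism. A flat cloud of spin-$F$ atoms is held optically in the annulus $R_1\le\rho\le R_2$. The Zeeman energy is
\begin{equation}
H_Z/\hbar=\kappa(xF_x-yF_y)+\vec b(t)\cdot\vec F ,
\label{HZ}
\end{equation}
where $\kappa=\gamma B'$ is fixed, $B'$ is the field gradient, and $\gamma=|g_F|\mu_B/\hbar$. The bias $\vec b(t)$ is any piecewise continuous function. We write $\Omega=\kappa R_1$ and $\xi=R_2/R_1$. For now the atoms are taken to be at rest during the pumping. The error of this approximation is bounded in Eq.~(\ref{motion}) below. Each spin then undergoes a rotation ${\cal U}(\vec r,t)$, which is the spin-$F$ representation of the SU(2) matrix defined by
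\begin{equation}
i\partial_tU=hU,\qquad
h=\tfrac12\big[\kappa(x\sigma_x-y\sigma_y)+\vec b\cdot\vec\sigma\big],
\label{su2}
\end{equation}
with $U(\vec r,0)=1$. The ideal result of $q$ pump cycles is
\begin{equation}
{\cal P}_q=\exp(-2iq\phi F_z),
\end{equation}
or $U=e^{-iq\phi\sigma_z}$, where $\phi$ is the azimuthal angle. We say that a pump has error at most $\eta$ if ${\cal P}_q^{-1}{\cal U}$ is a rotation by at most $\eta$ at every point of the cloud. Let $T_q(\eta)$ be the infimum of the durations of such pumps, for $0<\eta<\pi$.

The quadrupole exerts a torque of at most $\hbar\Omega|m|$ on an atom in the state $m$ at the inner edge. This suggests the limit $T\ge 2q/\Omega$. The torque is largest when the spin lies in the plane and is perpendicular to the local field, and the field at once turns the spin away from that direction. Consider a narrow ring, $R_2=R_1$, with the bias switched off for a time $\pi/\Omega$. The resulting flip is
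\begin{equation}
-i(\sigma_x\cos\phi-\sigma_y\sin\phi)=-i\sigma_xe^{-i\phi\sigma_z}.
\end{equation}
A short bias pulse $i\sigma_x$ flips the spin back and leaves $e^{-i\phi\sigma_z}$. This elementary step is familiar from quadrupole magnets for neutrons \cite{Nsofini2016} and from cascaded geometric-phase plates for light \cite{Marrucci2006}. Repeated $q$ times with bias pulses of strength $b$, it gives
\begin{equation}
T=\pi q\Big(\frac1\Omega+\frac1b\Big),\qquad \eta\le\frac{\pi q\Omega}{b}.
\label{train}
\end{equation}
The error is bounded by the quadrupole precession angle accumulated during the bias pulses. The train uses only the fraction $2/\pi$ of the maximal torque, and it works at a single radius.

Our first result is that no bias program recovers the lost torque:
\begin{equation}
\Omega\,T_q(\eta)\ \ge\ q(\pi-\eta).
\label{lower}
\end{equation}
Together with Eq.~(\ref{train}) for $b\to\infty$, this fixes the minimal time on a narrow ring at $\pi q/\Omega$ as $\eta\to0$, for every $q$. Our second result is that the width of the cloud costs nothing at leading order. There are absolute constants $C_1,C_2\ge1$ such that, with $\Lambda=\ln(C_1q\xi/\eta)$ and $q\ge128\,\xi^2\Lambda^3$,
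\begin{equation}
\Omega\,T_q(\eta)\ \le\ \pi q\Big[1+C_2\Big(\frac{\xi^2\Lambda^3}{q}\Big)^{2/7}\Big].
\label{upper}
\end{equation}
Thus $\Omega T_q/\pi q\to1$ for every annulus, even if the error is required to fall as $\eta=\exp(-q^{\nu})$ with $0<\nu<1/3$.

To prove Eq.~(\ref{lower}) we look only at the circle $\rho=R_1$. Regard $U$ as an operator on two-component functions of $\phi$, with basis $|\ell,\uparrow\rangle$, $|\ell,\downarrow\rangle$ of orbital angular momentum $\ell\hbar$. Let $\Pi$ project onto $\ell\ge0$, and let $\Pi'=1-\Pi$. The bias commutes with $\Pi$, so the two halves of the space are coupled only by
\begin{equation}
S=\Pi h\Pi'=\frac{\Omega}{2}\,|0,\uparrow\rangle\langle-1,\downarrow| ,
\end{equation}
whose trace norm is $\|S\|_1=\Omega/2$. Define
\begin{equation}
Q=U\Pi'U^\dagger,\qquad Z=\Pi Q\Pi,\qquad Y=\Pi'Q\Pi .
\end{equation}
Since $U$ is smooth in $\phi$, the block $\Pi U\Pi'$ and its time derivative are Hilbert-Schmidt operators. Hence $Z$ is of trace class and is piecewise differentiable in trace norm. Write its eigenvalues as $\sin^2\theta_j$ with $0\le\theta_j\le\pi/2$. The $\theta_j$ are the principal angles through which the lower half has been turned toward the upper half. Their sum is a known distance between subspaces \cite{Qiu2005,Antezana2014}, and the largest angle has been used for speed limits \cite{Albeverio2021}. The sum is what we need, because it counts every state carried across the cut. We bound its growth directly.

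From $\dot Q=-i[h,Q]$ and $Q^2=Q$ we obtain
\begin{align}
\dot Z&=-i[\Pi h\Pi,Z]-i(SY-Y^\dagger S^\dagger),\label{Zdot}\\
Y^\dagger Y&=Z-Z^2.\label{YY}
\end{align}
For $\epsilon>0$ let
\begin{equation}
\Phi_\epsilon(z)=\int_0^z\frac{dz'}{2\sqrt{z'-z'^2+\epsilon}} .
\end{equation}
This function is analytic near $[0,1]$, and it increases to $\arcsin\sqrt z$ as $\epsilon\to0$. Equation~(\ref{YY}) gives $\|Y\Phi_\epsilon'(Z)\|\le1/2$. The commutator in Eq.~(\ref{Zdot}), which contains the bias, drops out of the trace, and so
\begin{equation}
\frac{d}{dt}{\rm tr}\,\Phi_\epsilon(Z)
=2\,{\rm Im}\,{\rm tr}\big[SY\Phi_\epsilon'(Z)\big]\le\|S\|_1 .
\end{equation}
Integrating from $Z(0)=0$ and letting $\epsilon\to0$, we find
\begin{equation}
\sum_j\theta_j(T)\le\int_0^T\|S\|_1\,dt=\frac{\Omega T}{2}.
\label{angles}
\end{equation}

Now suppose that the pump has error at most $\eta<\pi$. Then $U=\pm e^{-iq\phi\sigma_z}E(\phi)$, where $E\in{\rm SU}(2)$ satisfies ${\rm Re}\,E_{\downarrow\downarrow}\ge\cos(\eta/2)>0$. By continuity the sign does not depend on $\phi$. The matrix element
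\begin{equation}
c_q=\langle\ell+q,\downarrow|U|\ell,\downarrow\rangle
=\pm\oint\frac{d\phi}{2\pi}E_{\downarrow\downarrow}
\end{equation}
is independent of $\ell$ and obeys $|c_q|\ge\cos(\eta/2)$. For the $q$ values $\ell=-q,\dots,-1$ it is a matrix element of $\Pi U\Pi'$, whose singular values are $\sin\theta_j$. By Ky Fan's maximum principle, the $q$ largest of them sum to at least $q|c_q|$. Since $\arcsin$ is increasing and convex on $[0,1]$,
\begin{equation}
\sum_j\theta_j\ge q\arcsin|c_q|\ge\frac{q(\pi-\eta)}{2}.
\end{equation}
Comparison with Eq.~(\ref{angles}) proves Eq.~(\ref{lower}).

The same argument covers any time-dependent field that is linear in position. At each instant choose the axes so that $\partial_x\vec B\perp\partial_y\vec B$. The coefficient of $e^{i\phi}$ in $h$ has singular values $\gamma R_1\big||\partial_x\vec B|\pm|\partial_y\vec B|\big|/4$. Therefore $\|S\|_1=\gamma R_1B'_{\max}/2$, where $B'_{\max}$ is the largest in-plane directional derivative of $\vec B$, and
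\begin{equation}
\gamma R_1\int_0^TB'_{\max}(t)\,dt\ge q(\pi-\eta).
\end{equation}
This includes the variable three-dimensional quadrupoles of Refs.~\cite{Kuopanportti2013,Ollikainen2017}.

Little is gained by giving up accuracy altogether. Start from a uniform narrow ring in the state $m$. Since ${\cal U}^\dagger\partial_\phi{\cal U}$ is linear in $\vec F$, the final angular momentum is $\langle L_z\rangle=2m\hbar\sum_\ell\ell\,\|U_\ell|\!\uparrow\rangle\|^2$, where $U_\ell$ are the Fourier coefficients of $U$. The SU(2) form of $U$ gives $\|U_\ell|\!\downarrow\rangle\|=\|U_{-\ell}|\!\uparrow\rangle\|$, so that ${\rm tr}\,Z=\sum_\ell|\ell|\,\|U_\ell|\!\uparrow\rangle\|^2$. Using $\sin^2\theta\le0.725\,\theta$ and Eq.~(\ref{angles}), we get
\begin{equation}
|\langle L_z\rangle|\le0.725\,|m|\hbar\,\Omega T
\end{equation}
for every bias program. This is only 14\% above the value $(2/\pi)|m|\hbar\Omega T$ of the perfect pump.

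We now construct the pump for a wide annulus and prove Eq.~(\ref{upper}). The idea is to write the phase $q\phi$ as a sum of patterns, each built from one-dimensional profiles, much as an image is built by back-projection in tomography \cite{Logan1975}. Each pattern winds around the hole unevenly, and the unevenness cancels at all radii at once when the patterns are added. From here to the end of the proof we set $R_1=1$, so that $\Omega=\kappa$. We use the parameters
\begin{equation}
\delta=\Big(\frac{\xi^2\Lambda^3}{q}\Big)^{2/7}\le\frac14,\qquad
s=\frac{\delta}{\sqrt{2\Lambda}} ,
\label{param}
\end{equation}
and take $C_1$ large enough that $\Lambda\ge1$ and $e^\Lambda\ge q$. All constants implied by $O(\cdot)$ are absolute. Matrix errors are in operator norm, uniformly over the annulus.

The first ingredient is a gradient in a single direction $\alpha$. Put $\psi=\phi-\alpha$, $u=\rho\cos\psi$, and $v=\rho\sin\psi$. The quadrupole term is $\kappa(u\hat e_1+v\hat e_2)$, with $\hat e_1=(\cos\alpha,-\sin\alpha,0)$ and $\hat e_2=(-\sin\alpha,-\cos\alpha,0)$. Apply a bias $b\hat e_1$ with $b\ge2\kappa\xi$ for a time $\tau$. The transverse part $\kappa v\hat e_2$ tilts the rotation axis by at most $2\kappa\xi/b$ and changes the precession rate by at most $\kappa^2\xi^2/b$. The uniform precession $b\tau$ can be undone, and the axis turned to any unit vector $\hat e$, by short bias pulses. Each such pulse takes a time at most $\pi/b$ and has error $O(\kappa\xi/b)$. For $b\to\infty$ we thus have free uniform rotations, and in time $\tau$ the operation
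\begin{equation}
\exp(-i\kappa\tau u\,\hat e\cdot\vec\sigma/2).
\label{grad}
\end{equation}
The same holds with $v$ in place of $u$, on replacing $\alpha$ by $\alpha+\pi/2$. We work in this limit and restore finite $b$ at the end.

Products of such operations are described by the factorization behind Shinnar-Le Roux pulses and quantum signal processing \cite{Pauly1991,Low2016}. We use it in the form proved by Haah \cite{Haah2019}. If $G(\omega)=\sum_{|j|\le p}G_je^{2ij\omega}$ lies in SU(2) for all real $\omega$, then $G$ is a constant SU(2) matrix times at most $2p$ factors $\exp(-i\omega\,\hat e_k\cdot\vec\sigma)$. Take $\omega=\pi u/4\xi$, so that each factor is the operation (\ref{grad}) with $\tau=\pi/2\kappa\xi$. It follows that any SU(2)-valued trigonometric polynomial in $u$, with period $4\xi$ and wave numbers $|k|\le K$, can be realized in time at most $2K/\kappa$.

This lets us imprint smooth one-dimensional phases. Let $\chi_0(u)$ be real and continuous, with period $4\xi$ and $|\chi_0'|\le\beta$. Let $\chi$ be its convolution with a normalized Gaussian of standard deviation $s$. Then $\chi$ is entire, and
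\begin{equation}
|\chi'(u+i\zeta)|\le\beta\,e^{\zeta^2/2s^2}.
\label{strip}
\end{equation}
For $|\zeta|\le\zeta_0=s\sqrt\delta$ this gives $|{\rm Im}\,\chi|\le(1+\delta)\beta\zeta_0$. By shifting the contour, the Fourier coefficient of $e^{-i\chi}$ at wave number $k$ is at most $\exp\{\zeta_0[(1+\delta)\beta-|k|]\}$ in modulus. Discard all terms beyond $K=(1+\delta)\beta+3\Lambda/\zeta_0$. The error is at most
\begin{equation}
\epsilon_0=2\Big(1+\frac{2\xi}{\pi\zeta_0}\Big)e^{-3\Lambda}=O(e^{-2\Lambda}),
\end{equation}
because $\xi/\zeta_0=O(q)$ by Eq.~(\ref{param}). Dividing the truncated series by $1+\epsilon_0$ gives a trigonometric polynomial $a$ with $|a|\le1$ and $|a-e^{-i\chi}|\le2\epsilon_0$. The Fej\'er-Riesz theorem supplies a trigonometric polynomial $c$, also with $|k|\le K$, such that $|a|^2+|c|^2=1$. Then
\begin{equation}
\left\|\begin{pmatrix}a&-c^*\\c&a^*\end{pmatrix}-e^{-i\chi\sigma_z}\right\|^2
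=2-2{\rm Re}(ae^{i\chi})\le4\epsilon_0 .
\end{equation}
Hence $\exp[-i\chi(u)\,\hat e\cdot\vec\sigma]$ is available for any $\hat e$, with error $O(e^{-\Lambda})$, in a time $t$ obeying
\begin{equation}
\kappa t\le2(1+\delta)\beta+O\big(\Lambda^{3/2}\delta^{-3/2}\big).
\label{ridge}
\end{equation}

We apply this to smoothed ramps. For $0<d\le1-2\delta$, take the function on $[-\xi,\xi]$ that equals $\pi$ for $u\le-d$, falls linearly to zero at $u=d$, and vanishes for $u\ge d$. Extend it by reflection about $u=\pm\xi$ to period $4\xi$, and call its Gaussian smoothing $g_d$. It satisfies $g_d(-u)=\pi-g_d(u)$ and $|g_d'|\le\pi/2d$. The Gaussian has weight at most $e^{-\Lambda}$ outside $[-\delta,\delta]$. Therefore, for $d+\delta\le u\le\xi$,
\begin{equation}
0\le g_d(u)\le\pi e^{-\Lambda},\qquad |g_d'(u)|\le\frac{\pi}{2d}\,e^{-\Lambda}.
\label{flat}
\end{equation}
We need a wide ramp $g=g_{1-2\delta}$, which spans the hole, and a steep ramp $f=g_\delta$. For an integer $n\ge1$ define
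\begin{gather}
V_{n,\alpha}=WDW^\dagger,\\
D=e^{-ing(u)\sigma_z},\qquad W=e^{-if(v)\sigma_y/2}.\nonumber
\end{gather}
By Eq.~(\ref{ridge}), $V_{n,\alpha}$ is realized with error $O(e^{-\Lambda})$ in a time
\begin{equation}
\kappa t\le\pi n\,\frac{1+\delta}{1-2\delta}+O\big(\Lambda^{3/2}\delta^{-3/2}\big).
\label{cost}
\end{equation}

Up to $O(e^{-\Lambda})$, $W$ is the identity for $v\ge2\delta$ and a spin flip for $v\le-2\delta$. So $V_{n,\alpha}$ equals $D$ on one side and $D^\dagger$ on the other. In the strip $|v|\le2\delta$ the flip is incomplete, and here the hole is essential. Atoms in the strip have $|u|\ge\sqrt{1-4\delta^2}\ge1-\delta$. By Eq.~(\ref{flat}), $g(u)$ is then within $\pi e^{-\Lambda}$ of $0$ or $\pi$. Thus $D=\pm1+O(ne^{-\Lambda})$, and $W$ has no effect. On the whole annulus,
\begin{equation}
V_{n,\alpha}=\exp[-in\,{\rm sgn}(v)\,g(u)\,\sigma_z]+O(ne^{-\Lambda}).
\label{Vsgn}
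\end{equation}

To add these patterns, we replace the phase in Eq.~(\ref{Vsgn}) by an analytic one. At fixed $\rho$ let
\begin{gather}
\Gamma(\psi)=\Big[1-\frac2\pi f(\rho\sin\psi)\Big]\,\partial_\psi g(\rho\cos\psi),\\
\Theta(\psi)=\int_0^\psi\Gamma(\psi')\,d\psi' .\nonumber
\end{gather}
The symmetry of the ramps makes $\Gamma$ even and $\pi$-periodic. For $0\le\psi\le\pi$, Eq.~(\ref{flat}) shows that $f=O(e^{-\Lambda})$ when $v\ge2\delta$, and that $g'=O(e^{-\Lambda})$ otherwise. In either case $\Gamma=\partial_\psi g+O(\xi e^{-\Lambda})$. Since $g(\rho)=O(e^{-\Lambda})$, we obtain $\Theta={\rm sgn}(v)g(u)+O(\xi e^{-\Lambda})$ for $0<|\psi|<\pi$, and $\Theta(\pi)=\pi+O(\xi e^{-\Lambda})$. Consequently, for $|\phi-\alpha|\le2\pi$,
\begin{equation}
V_{n,\alpha}=\exp[-in\,\Theta(\phi-\alpha)\,\sigma_z]+O(n\xi e^{-\Lambda}).
\label{VTheta}
\end{equation}

For $|{\rm Im}\,\psi|\le s/2\xi$, both $u$ and $v$ have imaginary parts at most $s$. Equation~(\ref{strip}), and the analogous bound $|f|\le\pi e^{1/2}$, then give $\Gamma=O(\xi)$. Therefore
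\begin{equation}
\Theta(\psi)=\Gamma_0\psi+\sum_{k\ge1}\frac{\Gamma_k}{2k}\sin2k\psi ,
\end{equation}
with $\Gamma_k=O(\xi e^{-ks/\xi})$ and $\Gamma_0=\Theta(\pi)/\pi=1+O(\xi e^{-\Lambda})$. All dependence on $\rho$ sits in these coefficients. Choose $M\ge\xi\Lambda/s$ directions $\alpha_j=\pi j/M$, with $j=0,\dots,M-1$. Only the harmonics with $k$ a multiple of $M$ survive the sum over $j$, and they are exponentially small:
\begin{equation}
\sum_j\Theta(\phi-\alpha_j)=M\phi-\frac{\pi(M-1)}{2}+O(M\xi e^{-\Lambda}).
\end{equation}
A uniform rotation about $z$ removes the constant. With that rotation included, Eq.~(\ref{VTheta}) yields
\begin{equation}
\prod_{j=0}^{M-1}V_{n,\alpha_j}=e^{-inM\phi\,\sigma_z}+O(nM\xi e^{-\Lambda}).
\label{block}
\end{equation}

Now fix $M=\lceil\xi\Lambda/s\rceil$. Then $M^2\le8\xi^2\Lambda^3/\delta^2=8q\delta^{3/2}\le q$. We can therefore write $q=nM+n'(M+1)$ with integers $n,n'\ge0$, by taking $n'$ to be the remainder of $q$ modulo $M$. Apply the block (\ref{block}) once with $(n,M)$ and once with $(n',M+1)$, omitting a block whose integer is zero. The result is $e^{-iq\phi\sigma_z}+O(q\xi e^{-\Lambda})$. An operator-norm error $\epsilon$ in SU(2) corresponds to an angle of at most $\pi\epsilon$, so the pump error is below $\eta/2$ for $C_1$ large enough. Summing Eq.~(\ref{cost}) over the at most $2M+1$ patterns gives
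\begin{equation}
\kappa T\le\pi q\,\frac{1+\delta}{1-2\delta}+O\big(\xi\Lambda^3\delta^{-5/2}\big)=\pi q+O(q\delta).
\end{equation}
The sequence contains $O(q\xi)$ pulses. At finite bias each adds an error $O(\kappa\xi/b)$ and a time $O(1/b)$. Taking $b$ to be a large enough multiple of $q\xi^2\kappa/\eta$ keeps the total error below $\eta$ and adds only $O(1)$ to $\kappa T$. This proves Eq.~(\ref{upper}).

The constant $\pi$ has a simple origin in this construction. A gradient in a fixed direction winds the phase along the inner circle at a rate proportional to $|\sin\psi|$, whose average is $2/\pi$. This is the fraction of the torque that Eq.~(\ref{lower}) allows.

The pump acts on $N$ atoms as ${\cal U}^{\otimes N}$. Up to an overall sign, this differs from ${\cal P}_q^{\otimes N}$ by at most $NF\eta$ in norm, whatever the correlations among the atoms. For spin 1, a NooN state with a common spatial wave function therefore acquires the form
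\begin{equation}
e^{-2iq\sum_i\phi_i}|1,\dots,1\rangle+e^{2iq\sum_i\phi_i}|{-1},\dots,-1\rangle
\end{equation}
times that same wave function, and spin-squeezed states are mapped in the same way. Replacing $\eta$ by $\eta/N$ only adds $\ln N$ to $\Lambda$ in Eq.~(\ref{upper}).

It remains to justify the neglect of motion. Let $H_0=\sum_ip_i^2/2m_a+{\cal V}$, where ${\cal V}\ge0$ is spin independent and contains the confinement to the annulus and the repulsion between atoms. Write the mean energy per atom of the initial bosonic state $\Psi_0$ as $\hbar^2k_0^2/2m_a$. We compare the exact state $\Psi(t)$, evolved with $H_0+\sum_iH_Z$, with ${\cal U}^{\otimes N}\Psi_f$, where $\Psi_f=e^{-iH_0t/\hbar}\Psi_0$. Since ${\cal U}^{\otimes N}$ commutes with ${\cal V}$, the latter state solves the Schr\"odinger equation up to the term
\begin{equation}
\frac{\hbar^2}{2m_a}\sum_i\big(2\nabla_i{\cal U}^{\otimes N}\cdot\nabla_i+\nabla_i^2{\cal U}^{\otimes N}\big)\Psi_f .
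\end{equation}
Energy conservation and exchange symmetry give $\|\nabla_i\Psi_f\|\le k_0$. Because $H_Z$ is linear in position, the Dyson expansion bounds the $j$th derivative of ${\cal U}$ along $x$ or $y$ by $(F\kappa t)^j$, for any bias. Integrating the norm of this term over time, we find
\begin{equation}
\|\Psi(T)-{\cal U}^{\otimes N}\Psi_f(T)\|\le
\frac{N\hbar T}{m_a}\Big(\frac{k_0k_T}{\sqrt2}+\frac{k_T^2}{3}\Big),
\label{motion}
\end{equation}
where $k_T=F\kappa T$. An additional bounded term $H_1$, such as a spin-exchange potential of finite range, adds at most $T\|H_1\|/\hbar$. The product $\kappa T$ is fixed by the spin problem, so at given $q$ and $N$ these errors vanish as $1/B'$.

As an illustration, take $^{87}$Rb with $F=1$ and the gradient $B'=5$ G/cm of Ref.~\cite{Xu2010}, on a narrow ring of radius 10 $\mu$m. Then $\Omega=2\pi\times3.5$ kHz, and the minimal time per cycle is 0.14 ms. This is about 400 times shorter than the cycle of Ref.~\cite{Xu2010} and 12 times shorter than that of Ref.~\cite{Ollikainen2017}. Both of those works simulate broad clouds, for which the limit is set by the inner radius. A back-flip with a 1 G bias lasts 0.7 $\mu$s and adds at most 0.016 rad to the error. A ring of relative half-width $w$ adds at most $\pi w$ per cycle. Wimperis's composite pulse \cite{Wimperis1994} reduces this to $O(w^3)$ at five times the duration, with the required axes obtained from bias pulses along $z$.

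The range of these results should be kept in mind. Equation~(\ref{upper}) is asymptotic. Its threshold lies far above present winding numbers, and for a wide cloud at small $q$ the exact minimal time remains unknown. Equation~(\ref{lower}) holds for all $q$, but it concerns imprinting by the linear Zeeman effect. It does not cover schemes that exploit atomic motion, light, or the quadratic Zeeman shift. We have neglected that shift, which restricts the usable bias in practice, and we have not addressed the stability of the circulations after pumping.

In conclusion, magnetic pumping of counter-circulations has a sharp speed limit. Each cycle costs the time $\pi/\Omega$, set by the quadrupole field at the inner edge of the cloud, and no choice of bias lowers this cost. A fixed quadrupole with uniform bias pulses reaches the limit on a narrow ring, and approaches it with vanishing error on any annulus at large winding number. Since the pump is accurate as an operator, it transfers spin squeezing and entanglement to circulation at the same optimal rate.

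\end{document}
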